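# A short proof that the noisy voter model distinguishes almost all pairs of graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benjamini, Helman Tov and Zhukovskii proved that the frequency of repetitions of the noisy voter model, observed at one vertex, distinguishes almost all pairs of graphs. Their proof uses the prime number theorem and the McKay–Wormald theorem on degree sequences. We give a short elementary proof of a stronger statement. Its main step is that a sum of reciprocals of a few consecutive large integers, taken with small multiplicities, determines those multiplicities.

## 1. Introduction

Let $G$ be a connected graph with at least two vertices. Let $\varepsilon\in(0,1)$ and put $\beta=1-\varepsilon$. In the *noisy voter model*, the initial opinions $X_0(v)$ are independent fair bits. At each time $t\ge1$, all vertices update independently. With probability $\varepsilon$, a vertex $v$ *refreshes*, and $X_t(v)$ is a new fair bit. Otherwise $X_t(v)=X_{t-1}(w)$ for a uniformly random neighbour $w$ of $v$.

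An observer at a vertex $u$ records the frequency of repetitions
$$
S_t^{(d)}=\frac1{t-d}\sum_{i=1}^{t-d}\mathbf 1\{X_i(u)=X_{i+d}(u)\}.
$$
We say that $S^{(d)}$ *distinguishes* the rooted graphs $(G_1,u_1)$ and $(G_2,u_2)$ if there are disjoint sets $\mathcal S_1(t),\mathcal S_2(t)\subset\mathbb R$ such that, for $j=1,2$, the value of $S_t^{(d)}$ on $(G_j,u_j)$ lies in $\mathcal S_j(t)$ with probability tending to 1. This certainly holds if the two statistics converge almost surely to different constants.

The main theorem of [1] is the following. (Result numbers refer to the arXiv version.)

**Theorem 1** (Benjamini, Helman Tov and Zhukovskii [1, Theorem 1.5]). *Let $G_n^1,G_n^2$ be independent uniformly random graphs on $[n]$. With probability tending to 1 as $n\to\infty$, for every $u_1,u_2\in[n]$, the statistic $S^{(2)}$ distinguishes $(G_n^1,u_1)$ and $(G_n^2,u_2)$ for almost all $\varepsilon$.*

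### The previous proof

The only earlier proof I know is the one in [1]. It first uses coalescing random walks, covariance estimates and analyticity to reduce the theorem to a statement about the two-step return probability of simple random walk,
$$
r(G,u)=\frac1{\deg u}\sum_{v\in N(u)}\frac1{\deg v}.
$$
(Set $r(G,u)=0$ if $u$ is isolated.) One must show that, with high probability, $r(G_n^1,u_1)\ne r(G_n^2,u_2)$ for all $u_1,u_2$.

This is the hard part. In [1, Section 3] it is done by finding, for each pair of roots, a prime of order $\sqrt{n\log n}$ that satisfies four divisibility conditions involving the degrees in both graphs. The existence of that prime rests on a three-part lemma. The lemma is proved using the prime number theorem, local estimates in the tails of the binomial distribution, and the McKay–Wormald approximation of the degree sequence [5].

### What is new

I keep from [1] the idea of comparing the numbers $r(G,u)$. The new step is a direct proof that $r(G,u)$ takes any given value with superpolynomially small probability.

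By the pigeonhole principle, many neighbours of $u$ have the same degree $m$ once we ignore their edges to $k$ chosen non-neighbours of $u$. Those edges then scatter their degrees independently over $m,\dots,m+k$. The value of $r(G,u)$ determines the resulting histogram, and each histogram is unlikely.

This argument uses no primes and no approximation of the degree sequence. The reduction to $r(G,u)$ is also shortened, to a calculation with a finite Markov chain. The only outside results needed are Stirling's formula, Hoeffding's inequality and the ergodic theorem for finite Markov chains. The proof gives more than Theorem 1.

**Theorem 2.** *For every $K>0$ there is a constant $C_K$ with the following property. Let $H$ be any finite connected graph with at least two vertices, and let $G$ be a uniformly random graph on $[n]$. With probability at least $1-C_K|V(H)|n^{-K}$, the graph $G$ is connected and there is a finite set $E$ of algebraic numbers such that, for all $u\in V(G)$, $w\in V(H)$ and $\varepsilon\in(0,1)\setminus E$, the statistic $S_t^{(2)}$ converges almost surely to different constants on $(G,u)$ and $(H,w)$.*

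Thus one of the two graphs may be arbitrary, and the failure probability in Theorem 1 is smaller than any power of $1/n$. Only finitely many values of the noise are excluded, and every transcendental value works.

Sections 2–4 contain the complete proof. The appendix is not needed for it. There I give short proofs of the general distinguishing criterion and the central limit theorem of [1], and answer the question about the variance left open there.

## 2. Reduction to the return probability

**Lemma 3.** *Let $G$ be a finite connected graph with at least two vertices, and let $u\in V(G)$. There is a rational function $R_{G,u}$ with rational coefficients such that, for every $\beta\in(0,1)$,*
$$
S_t^{(2)}\to\frac{1+R_{G,u}(\beta)}2\quad\text{almost surely},
\qquad\text{and}\qquad
\bigl|R_{G,u}(\beta)-\beta^2r(G,u)\bigr|\le\beta^4 .
$$

*Proof.* Let $Q$ be the transition matrix of simple random walk on $G$, so that $r(G,u)=Q^2(u,u)$. Put $\sigma_t=2X_t-1\in\{\pm1\}^{V(G)}$. Given $\sigma_t$, the coordinates of $\sigma_{t+1}$ are independent, and
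$$
\mathbb E[\sigma_{t+1}\mid\sigma_t]=\beta Q\sigma_t. \tag{1}
$$
So $(\sigma_t)$ is a finite Markov chain that moves from $\sigma$ to $\tau$ with probability
$$
\prod_v\frac{1+\beta\,\tau(v)\,(Q\sigma)(v)}2 .
$$
These probabilities are positive, and they are polynomials in $\beta$ with rational coefficients. Hence the stationary distribution $\pi$ is unique, and by Cramer's rule its entries belong to $\mathbb Q(\beta)$. The same is then true of
$$
R_{G,u}(\beta):=\mathbb E_\pi[\sigma_0(u)\sigma_2(u)].
$$
Since $\mathbf 1\{X_i(u)=X_{i+2}(u)\}=(1+\sigma_i(u)\sigma_{i+2}(u))/2$, the convergence follows from the ergodic theorem for the finite irreducible chain $(\sigma_t,\sigma_{t+1},\sigma_{t+2})$.

Applying (1) twice gives
$$
R_{G,u}(\beta)=\beta^2\sum_v Q^2(u,v)\,\mathbb E_\pi[\sigma_0(u)\sigma_0(v)].
$$
The term $v=u$ contributes $\beta^2r(G,u)$. For $v\ne u$, stationarity and conditional independence give
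$$
\mathbb E_\pi[\sigma_0(u)\sigma_0(v)]
=\mathbb E_\pi[\sigma_1(u)\sigma_1(v)]
=\beta^2\,\mathbb E_\pi[(Q\sigma_0)(u)\,(Q\sigma_0)(v)].
$$
This has absolute value at most $\beta^2$. Since $\sum_vQ^2(u,v)=1$, the bound follows. ∎

## 3. The return probability has no large atom

**Lemma 4.** *Fix an integer $k\ge1$. Let $Z_1,\dots,Z_M$ be independent $\mathrm{Bin}(k,1/2)$ random variables, and let $m>k!\,M$ be an integer. Then*
$$
\sup_{y\in\mathbb R}\ \mathbb P\left(\sum_{i=1}^M\frac1{m+Z_i}=y\right)=O_k(M^{-k/2}).
$$

*Proof.* Let $N_j$ be the number of indices $i$ with $Z_i=j$. The sum equals $\sum_{j=0}^kN_j/(m+j)$.

*The sum determines the histogram $(N_0,\dots,N_k)$.* If two histograms give the same sum, their difference $(c_0,\dots,c_k)$ satisfies
$$
\sum_{j=0}^k\frac{c_j}{m+j}=0,\qquad |c_j|\le M.
$$
Multiply by $\prod_{i=0}^k(m+i)$ and reduce modulo $m+j$. This shows that $m+j$ divides $c_j\prod_{i\ne j}(i-j)$. That integer has absolute value $|c_j|\,j!\,(k-j)!\le k!\,M<m$, so $c_j=0$.

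*Each histogram has probability $O_k(M^{-k/2})$.* This is the standard multinomial estimate. Let $Y_0,\dots,Y_k$ be independent Poisson variables with $\mathbb EY_j=M\binom kj2^{-k}$. Conditioned on having sum $M$, they have the law of $(N_0,\dots,N_k)$. The largest atom of the Poisson law of mean $\lambda$ is at $\lfloor\lambda\rfloor$, and by Stirling's formula it is asymptotic to $(2\pi\lambda)^{-1/2}$. Therefore a histogram $(\nu_0,\dots,\nu_k)$ has probability
$$
\frac{\prod_{j=0}^k\mathbb P(Y_j=\nu_j)}{\mathbb P(Y_0+\dots+Y_k=M)}
=O_k\left(\frac{M^{-(k+1)/2}}{M^{-1/2}}\right)=O_k(M^{-k/2}).\qquad\blacksquare
$$

We now find such a sum inside $r(G,u)$ by revealing the graph in stages. Exposure arguments of this kind are standard for statistics of neighbours' degrees; see [3, 6] for examples from canonical labelling.

**Proposition 5.** *Fix an integer $k\ge1$. If $G$ is a uniformly random graph on $[n]$ and $u\in[n]$, then*
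$$
\sup_{x\in\mathbb R}\ \mathbb P\bigl(r(G,u)=x\bigr)=O_k(n^{-k/6}).
$$

*Proof.* Let $n$ be large in terms of $k$, and put $M=\lceil n^{1/3}\rceil$. Reveal which pairs of vertices are edges in three rounds, making all choices by a fixed rule.

1. Reveal all pairs containing $u$. Choose a set $W$ of $k$ vertices outside $N(u)\cup\{u\}$.
2. Reveal all other pairs, except those between $N(u)$ and $W$. For each $v\in N(u)$, we now know the number $b_v$ of its neighbours outside $W$. Choose an integer $m\ge n/3$ and a set $A\subseteq N(u)$ of size $M$ such that $b_v=m$ for all $v\in A$.
3. Reveal the pairs between $N(u)\setminus A$ and $W$.

The procedure *fails* if one of the choices is impossible.

*Failure is unlikely.* By Hoeffding's inequality and a union bound, with probability at least $1-2n\exp(-n^{1/5})$ all degrees of $G$ lie within $n^{3/5}$ of $n/2$. In that case $W$ exists and $|N(u)|\ge n/3$. Since $\deg v-k\le b_v\le\deg v$, the numbers $b_v$ are all at least $n/3$, and they take at most $3n^{3/5}$ values. Some value therefore occurs at least $n^{2/5}/9\ge M$ times, and the procedure succeeds.

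*After success, each value is unlikely.* Condition on any successful outcome of the three rounds. We do not condition on the degree event above, which served only to bound the probability of failure. Every choice depended only on pairs already revealed, so the pairs between $A$ and $W$ are still edges independently with probability $1/2$.

The set $N(u)$ and the degrees of all vertices in $N(u)\setminus A$ are now known. For $v\in A$ we have $\deg v=m+Z_v$, where the numbers $Z_v=|N(v)\cap W|$ are independent $\mathrm{Bin}(k,1/2)$ variables. So $r(G,u)=x$ if and only if
$$
\sum_{v\in A}\frac1{m+Z_v}=x\deg u-\sum_{v\in N(u)\setminus A}\frac1{\deg v},
$$
and the right side is known. Since $m\ge n/3>k!\,M$, Lemma 4 applies. Averaging over the outcomes gives
$$
\mathbb P\bigl(r(G,u)=x\bigr)\le 2n\exp(-n^{1/5})+O_k(M^{-k/2})=O_k(n^{-k/6}).\qquad\blacksquare
$$

## 4. Proof of the theorems

*Proof of Theorem 2.* With probability at least $1-n^2(3/4)^{n-2}$, every two vertices of $G$ have a common neighbour, and so $G$ is connected. Apply Proposition 5 with $k=\lceil6(K+1)\rceil$, and take a union bound over the $n|V(H)|$ pairs of roots. With probability at least $1-C_K|V(H)|n^{-K}$, the graph $G$ is connected and
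$$
r(G,u)\ne r(H,w)\qquad\text{for all }u\in V(G),\ w\in V(H).
$$

Fix such a graph $G$. By Lemma 3, for every $u$ and $w$,
$$
\lim_{\beta\downarrow0}\frac{R_{G,u}(\beta)-R_{H,w}(\beta)}{\beta^2}=r(G,u)-r(H,w)\ne0 .
$$
Thus $R_{G,u}-R_{H,w}$ is a nonzero rational function with rational coefficients. It has finitely many zeros, all algebraic. Let $E$ consist of the numbers $1-\beta$, where $\beta$ is a zero of one of these finitely many functions. For $\varepsilon\in(0,1)\setminus E$, the almost sure limits in Lemma 3 differ for every pair of roots. ∎

*Proof of Theorem 1.* The graph $G_n^2$ is connected with probability tending to 1. Condition on it, and apply Theorem 2 with $G=G_n^1$, $H=G_n^2$ and $K=2$. ∎

## Appendix. Limit theorems on an arbitrary graph

Now let $G$ be any connected, locally finite graph with at least two vertices, possibly infinite. Fix a vertex $u$ and integers $d,\kappa\ge1$, and put
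$$
T_t=\sum_{i=1}^t\mathbf 1\{X_{\kappa i}(u)=X_{\kappa i+d}(u)\}.
$$
Then $T_{t-d}/(t-d)$ is $S_t^{(d)}$ when $\kappa=1$. For large $\kappa$, it is the modified statistic $\tilde S_t^{(d)}$ of [1].

Let $\omega_t$ record the random choices at time $t$: for each vertex, whether it refreshes, a fresh bit, and a neighbour. Extend $(\omega_t)$ to an i.i.d. sequence indexed by $\mathbb Z$. The *history* of $(u,t)$ is the space-time path that follows the copying choices backwards from $(u,t)$ until it reaches a refresh. It takes at least $\ell$ steps with probability $\beta^\ell$.

Let $p_d$ be the probability that the histories of $(u,0)$ and $(u,d)$ meet. By a time shift, this is the quantity $p_d(G,u)$ of [1]. Put $q=(1+p_d)/2$. Since $p_d\le\beta$, we have $q<1$.

**Theorem 6.**

(a) *$T_t/t\to q$ almost surely.*

(b) *$\mathbb ET_t=qt+O(1)$, and $\operatorname{Var}(T_t)/t\to s^2$ for some $s\in(0,\infty)$. Moreover, $(T_t-\mathbb ET_t)/\sqrt{\operatorname{Var}T_t}$ converges in distribution to $\mathcal N(0,1)$.*

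Part (a) gives [1, Theorem 2.1]: rooted graphs with different values of $p_d$ are distinguished by $S^{(d)}$. Part (b) gives both parts of [1, Theorem 2.7], without the hypothesis on the variance made there. It also shows that the variance is never sublinear, which answers the question in [1, Section 2.2].

For (b) we use Gordin's martingale decomposition [4], carried out below, and the classical martingale central limit theorem [2]. The latter states that if $(D_i)$ is a stationary ergodic martingale difference sequence with $\mathbb ED_1^2=s^2<\infty$, then $t^{-1/2}\sum_{i=1}^tD_i$ converges in distribution to $\mathcal N(0,s^2)$.

*Proof.* (a) Let $X_t^*$ be the fresh bit at the end of the history of $(u,t)$, and let
$$
I_i=\mathbf 1\{X^*_{\kappa i}=X^*_{\kappa i+d}\}.
$$
The sequence $(I_i)$ is obtained by applying a fixed function to shifts of an i.i.d. sequence, so it is stationary and ergodic. Two histories that meet end at the same bit, and two that do not meet end at independent fair bits. Hence $\mathbb EI_i=q$.

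We have $X_t(u)=X_t^*$ unless the history of $(u,t)$ reaches time 0, which has probability $\beta^t$. Let $\Delta$ be the number of $i\ge1$ for which $I_i\ne\mathbf 1\{X_{\kappa i}(u)=X_{\kappa i+d}(u)\}$. Then
$$
\Bigl|T_t-\sum_{i=1}^tI_i\Bigr|\le\Delta,
\qquad
\|\Delta\|_2\le\sum_{i\ge1}(2\beta^i)^{1/2}<\infty. \tag{2}
$$
Birkhoff's ergodic theorem now gives (a).

(b) Let $\mathcal F_j$ be the $\sigma$-field generated by $(\omega_t:t\le\kappa j+d)$, so that $I_j$ is $\mathcal F_j$-measurable. For $i>j$, let $B$ be the event that both histories defining $I_i$ end at times later than $\kappa j+d$. Both $B$ and $I_i\mathbf 1_B$ are independent of $\mathcal F_j$. Therefore
$$
\bigl|\mathbb E[I_i-q\mid\mathcal F_j]\bigr|\le\mathbb P(B^c)\le2\beta^{\,i-j-d}.
$$
It follows that $g_j=\sum_{i>j}\mathbb E[I_i-q\mid\mathcal F_j]$ satisfies $|g_j|\le C$ for a constant $C$.

The variables $D_j=I_j-q+g_j-g_{j-1}$ form a bounded, stationary, ergodic sequence adapted to $(\mathcal F_j)$. The tower property gives $\mathbb E[D_j\mid\mathcal F_{j-1}]=0$. Also,
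$$
\sum_{i=1}^t(I_i-q)=\sum_{i=1}^tD_i+g_0-g_t. \tag{3}
$$

Put $s=\|D_1\|_2$. If $s=0$, then the left side of (3) is almost surely at most $2C$ for every $t$. But with positive probability, $u$ refreshes to 1 at all the times $1,\dots,\kappa t+d$, and then the left side equals $(1-q)t$. For large $t$ this is a contradiction. Hence $s>0$.

By (2) and (3), $T_t-qt$ differs from $\sum_{i=1}^tD_i$ by a term that is bounded in $L^2$ uniformly in $t$. The martingale $\sum_{i=1}^tD_i$ has mean 0 and variance $s^2t$. Thus $\mathbb ET_t=qt+O(1)$ and $\sqrt{\operatorname{Var}T_t}=s\sqrt t+O(1)$, and the martingale central limit theorem completes the proof. ∎
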